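\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,cite}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark*}{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Counting on locally tree-like hypergraphs\\ up to the stability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

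\begin{document}
\maketitle

\begin{abstract}
We determine the computational threshold for approximately counting matchings in bounded-degree hypergraphs of large girth. Let hyperedges have size at most $d+1$ and vertices have degree at most $k+1$. Song, Yin and Zhao gave an algorithm below the hypertree uniqueness threshold $\lambda_c=\frac{d^d}{k(d-1)^{d+1}}$, proved hardness above roughly $2\lambda_c$, and called for a finer notion of uniqueness suited to finite instances.

We show that at large girth the threshold is exactly $k\lambda_c$, which does not depend on $k$. Below it the Glauber dynamics mixes in $O(n\log n)$ steps, and above it there is no FPRAS unless NP$=$RP. If hyperedges may be repeated and $k$ is odd, the threshold is exactly $\frac{2k}{k+1}\lambda_c$, the hardness bound of Song, Yin and Zhao.

The algorithms come from a general criterion that needs no spatial mixing. Call a class of models stable if the Bethe free energy is uniformly strictly convex at all approximate fixed points of belief propagation on its finite instances. For every family of soft constraints, of any arity and over any finite spin set, we prove that stability is necessary and sufficient for optimal mixing on all instances of large girth and their small perturbations.
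\end{abstract}

\section{Introduction}

For the \emph{hardcore model}, the complexity of approximate counting is decided by a tree. On graphs of maximum degree $d+1$, the partition function has an FPTAS when the activity is below
\[
\lambda_*=\frac{d^d}{(d-1)^{d+1}},
\]
the uniqueness threshold of the $(d+1)$-regular tree~\cite{Wei}. Above $\lambda_*$ it has no FPRAS unless NP$=$RP~\cite{Sly,GGSVY,GSV,SS}.

Song, Yin and Zhao~\cite{SYZ} examined this correspondence for \emph{hypergraph matchings}. A matching $M$ is a set of disjoint hyperedges, its weight is $\lambda^{|M|}$, and the partition function is the total weight of all matchings. Call a hypergraph a \emph{$(d,k)$-hypergraph} if its hyperedges have size at most $d+1$ and its vertices have degree at most $k+1$. The uniqueness threshold of the corresponding hypertree is $\lambda_c=\lambda_*/k$. They obtained an FPTAS for $\lambda<\lambda_c$, but hardness only for $\lambda>\lambda_*/\lfloor\frac{k+1}{2}\rfloor\approx2\lambda_c$.

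They also found a reason for the gap. When $k\ge2$, the Gibbs measures that appear at $\lambda_c$ have a symmetry that no sequence of finite hypergraphs can imitate, because an associated Markov chain is not reversible. They concluded that a sharp theory, for matchings or for more general models, needs a finer notion of uniqueness. In this paper we give such a notion, prove that it is exact for locally tree-like instances, and evaluate it for matchings.

\paragraph*{Our results.}
The \emph{girth} of a hypergraph is half the length of a shortest cycle in its incidence graph.

\begin{theorem}\label{thm:simple}
Let $d\ge2$ and $k\ge1$. The following holds for matchings with activity $\lambda>0$.
\begin{itemize}
\item If $\lambda<k\lambda_c$, there is a constant $g$ such that on $(d,k)$-hypergraphs of girth at least $g$ with $n$ hyperedges, the Glauber dynamics mixes in $O(n\log n)$ steps and the partition function has an FPRAS.
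\item If $\lambda>k\lambda_c$, then for every $g$ there is no FPRAS on $(d,k)$-hypergraphs of girth at least $g$, unless NP$=$RP.
\end{itemize}
\end{theorem}

\begin{remark*}
For $\lambda=1$ this is a complete classification. At any fixed degree bound $k+1\ge2$ and sufficiently large girth, the number of matchings can be approximated when hyperedges have size at most $5$, and the problem is hard when size $6$ is allowed.
\end{remark*}

The hard instances of~\cite{SYZ} are obtained by repeating hyperedges. Define the \emph{reduced girth} to be the girth after identical hyperedges are merged. Degrees are still counted with multiplicity.

\begin{theorem}\label{thm:multi}
Let $d\ge2$ and $k\ge1$, and put $t_-=\lfloor\frac{k+1}2\rfloor$ and $t_+=\lceil\frac{k+1}2\rceil$.
\begin{itemize}
\item If $\lambda<k\lambda_c/\sqrt{t_-t_+}$, there is a constant $g$ such that the partition function has an FPRAS on $(d,k)$-hypergraphs of reduced girth at least $g$.
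\item If $\lambda>k\lambda_c/t_-$, then for every $g$ there is no such FPRAS, unless NP$=$RP.
\end{itemize}
For odd $k$ both bounds equal $\frac{2k}{k+1}\lambda_c$.
\end{theorem}

Both algorithms are instances of one criterion. A fixed point of belief propagation on a \emph{finite} hypergraph describes a Gibbs measure on the covering hypertree, with a symmetry of the reversible kind. It is also a stationary point of the Bethe free energy. We call a class of models \emph{stable} if the Hessian of the Bethe free energy is uniformly positive at all such points, with a small tolerance in the fixed point equations (Definition~\ref{def:stable}).

\begin{theorem}\label{thm:general}
Consider models of bounded degree and arity over a finite spin set, under the standing assumptions of Section~\ref{sec:prelim}.
\begin{itemize}
\item If a class of models is stable and closed under pinning, then the Glauber dynamics mixes in $O(n\log n)$ steps on all its members of sufficiently large constant girth.
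\item The class generated by any family of soft constraints is stable if and only if the Glauber dynamics mixes optimally on all its members of sufficiently large girth and on all sufficiently small perturbations of them.
\end{itemize}
\end{theorem}

The precise statements are Theorems~\ref{thm:sufficient} and~\ref{thm:iff}. When external fields are allowed, the criterion becomes a condition on a single constraint. For a positive function $\psi$ of $k+1$ spins, let $\kappa(\psi)$ be the least $K$ such that
\[
\Var\Big(\sum_i f_i(\sigma_i)\Big)\le K\sum_i\Var f_i(\sigma_i)
\]
for all functions $f_i$ and all distributions proportional to $\psi(\sigma)\prod_i m_i(\sigma_i)$ with $m_i>0$.

\begin{corollary}\label{cor:fields}
Consider the class generated by $\psi$ and by vertex weights in a fixed range $[1/\Lambda_0,\Lambda_0]$, where each variable lies in at most $d+1$ constraints. If $\kappa(\psi)<1+1/d$, it is stable for every $\Lambda_0$. If $\kappa(\psi)>1+1/d$, it is not stable for large $\Lambda_0$.
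\end{corollary}

Correlation decay cannot prove these theorems, since for $\lambda>\lambda_c$ spatial mixing already fails on hypertrees. We use a self-improving argument instead. The main step (Theorem~\ref{thm:bethe}) shows that \emph{any} constant spectral gap, together with large girth, forces the true covariance to agree with the Bethe prediction in operator norm. Stability then gives a covariance bound that does not depend on the gap we started from, and an induction on the number of vertices closes the loop.

\paragraph*{Discussion.}
\begin{itemize}
\item At large girth the hypertree underestimates the computational threshold by a factor of exactly $k$.
\item For $k\ge3$ there are activities at which the general problem is hard and the large-girth problem is easy. So the worst instances need short cycles, as Song, Yin and Zhao suspected from numerical experiments. By Theorem~\ref{thm:multi}, for odd $k$ any improvement of their hardness bound must use short cycles other than repeated hyperedges.
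\item We do not determine the threshold for hypergraphs with arbitrary short cycles, and Theorem~\ref{thm:multi} leaves a factor $\sqrt{1+2/k}$ for even $k$. Our algorithms are randomized, and the required girth depends on $d$, $k$ and $\lambda$. For general constraints, our converse concerns mixing and not NP-hardness.
\end{itemize}

\paragraph*{Remark on exposition.}
As in~\cite{SYZ}, we work from now on in the dual hypergraph, where variables are vertices and constraints are hyperedges. Degrees are then at most $d+1$, hyperedges have size at most $k+1$, and the girth is unchanged. Matchings become \emph{independent sets}: vertex sets meeting each hyperedge at most once.

\paragraph*{Related works.}
Special cases of hypergraph matchings were treated in~\cite{KRS,DKRS,LL}. The mismatch between tree uniqueness and complexity in other hypergraph models is discussed in~\cite{GG,BGGGS}. The least-eigenvalue criterion of Chen, Chen, Chen, Yin and Zhang~\cite{CCCYZ} (see also~\cite{GJMPPS}) implies rapid mixing for matchings in all linear $(d,k)$-hypergraphs when $\lambda<1/d$. The sharp value $\lambda_*$ is $4$ for $d=2$ and is asymptotic to $\mathrm e/d$. For the hardcore model on random regular graphs, zero-freeness beyond uniqueness was recently proved in~\cite{CWZ}.

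Chen, Liu, Mani and Moitra~\cite{CLMM} derived optimal mixing at large girth from strong spatial mixing and influence decay on trees. Chen and Liu~\cite{CL} gave a sufficient spectral condition at girth five. Closest in spirit is the work of Chen, Yang, Yin and Zhang~\cite{CYYZ}, who use a local approximate inverse of the influence matrix for models on trees and for graph matchings at large girth. We rely on spectral independence~\cite{ALO,CLV}. The Bethe free energy and its Hessian are studied in~\cite{YFW,WF}. The allocation scheme in Section~\ref{sec:stability} is in the style of Heskes~\cite{Hes}, and the function $\nu$ there comes from the potential analysis of~\cite{SSSY}. Deducing decay of correlation from a spectral gap is classical; see for example~\cite{BKMP}.

\section{Preliminaries}\label{sec:prelim}

A \emph{model} consists of a finite hypergraph $\cH=(V,E)$, a finite spin set $\Omega\ni0$, and nonnegative functions $\psi_v$ on $\Omega$ and $\psi_e$ on $\Omega^e$. Each vertex has degree $d_v\le d+1$ and each hyperedge has size at most $k+1$. A configuration $\sigma\in\Omega^V$ has weight
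\[
w(\sigma)=\prod_{v\in V}\psi_v(\sigma_v)\prod_{e\in E}\psi_e(\sigma_e),
\]
and the \emph{Gibbs measure} $\mu$ is proportional to $w$. A full or partial configuration is \emph{feasible} if it has positive probability. We make two standing assumptions, with a fixed constant $\Lambda$:
\begin{itemize}
\item some configuration is feasible, and changing any spin to $0$ preserves feasibility;
\item feasible configurations that differ at one vertex have weights within a factor $\Lambda$.
\end{itemize}
These hold for independent sets and for all soft (strictly positive) constraints. They are preserved by \emph{pinning}, which fixes feasible spins on some vertices and removes those vertices from $\cH$.

Distinct vertices are \emph{adjacent} if they share a hyperedge. A vertex has at most $\Delta=k(d+1)$ neighbors, and $N[v]$ consists of $v$ and its neighbors. A hypergraph is \emph{linear} if its girth is at least $3$. There is a constant $b>0$ such that every feasible configuration on a set $S$ has probability at least $b^{|S|}$: first change the spins of $S$ and its neighbors to $0$, and then insert the required spins.

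Functions are defined on feasible configurations, and norms and inner products are those of $L^2(\mu)$. Let $\osc_uF$ be the largest change in $F$ caused by changing only the spin of $u$. Write $\E_S$ for conditional expectation given $\sigma_S$, and put
\[
D_u=I-\E_{V\setminus\{u\}},\qquad L_B=\sum_{u\in B}D_u,\qquad L=L_V,\qquad \cE(F)=\sum_u\|D_uF\|^2=\ip F{LF}.
\]
The $D_u$ are orthogonal projections, and $D_u$ commutes with $D_z$ unless $u$ and $z$ are adjacent. The \emph{Glauber dynamics} has transition operator $I-L/n$, where $n=|V|$. It \emph{mixes optimally} on a class if its $\varepsilon$-mixing time is at most $Cn\log(n/\varepsilon)$ for all $\varepsilon\le1/2$, with one constant $C$ for the whole class.

A \emph{local sum} is a function of the form $\sum_vf_v(\sigma_v)+\sum_ef_e(\sigma_e)$. If $F$ is a local sum, then $D_uF$ depends only on $\sigma_{N[u]}$.

\begin{lemma}\label{lem:basic}
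\textup{(a)} Every local sum satisfies $\cE(F)\le(\Delta+1)\Var F$.

\textup{(b)} Every function satisfies $\sum_z\cE(D_zF)\le\|LF\|^2+2\Delta\,\cE(F)$.
\end{lemma}
\begin{proof}
(a) Partition $V$ into $\Delta+1$ classes of pairwise nonadjacent vertices. For distinct $u,z$ in one class, $D_uD_zF=0$, so $D_uF$ and $D_zF$ are orthogonal. Apply Bessel's inequality to each class.

(b) If $u$ and $z$ are equal or nonadjacent, then $\|D_uD_zF\|^2=\ip{D_uF}{D_zF}$. Such pairs contribute at most $\|LF\|^2+\Delta\cE(F)$. Adjacent pairs contribute at most $\Delta\cE(F)$.
\end{proof}

\begin{definition}
A model is \emph{$K$-spectrally independent} if $\Var(\sum_vf_v(\sigma_v))\le K\sum_v\Var f_v(\sigma_v)$ for all functions $f_v$. It has \emph{gap $\gamma$} if
\begin{equation}\label{eq:gap}
\gamma\,\|F-\E_SF\|^2\le\sum_{u\notin S}\|D_uF\|^2\qquad\text{for all $F$ and all }S\subseteq V.
\end{equation}
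\end{definition}

We use the following theorem of Chen, Liu and Vigoda, in its form for Markov random fields.

\begin{theorem}[\cite{CLV}]\label{thm:clv}
Suppose a model and all its pinnings are $K$-spectrally independent. Then the model has gap $\gamma>0$ and its Glauber dynamics mixes optimally, with constants depending only on $K$, $\Delta$ and $b$.
\end{theorem}

Their hypotheses of total connectivity and bounded marginals follow from our standing assumptions. Their conclusion is approximate tensorization of entropy. This implies the same inequality for variance, which gives~\eqref{eq:gap} when applied to each pinning.

\section{Gibbs measures on the covering hypertree}\label{sec:stability}

\subsection{Bethe points and stability}

A family of \emph{pseudo-marginals} $\beta$ consists of distributions $\beta_v$ and $\beta_e$, supported exactly on the feasible configurations of $v$ and of $e$, such that $\beta_v$ is the marginal of $\beta_e$ whenever $v\in e$. Put
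\[
w_\beta(\sigma)=\prod_v\beta_v(\sigma_v)^{1-d_v}\prod_e\beta_e(\sigma_e).
\]

\begin{definition}
Pseudo-marginals $\beta$ of a linear model form a \emph{$\delta$-Bethe point} if $\osc_v\log(w_\beta/w)\le\delta$ for every $v$.
\end{definition}

The pseudo-marginals define a Markov field on the hypertree that covers $\cH$, invariant under the covering group. For $\delta=0$, the definition says that this field is a Gibbs measure. These are the fixed point equations of belief propagation.

A \emph{direction} $x$ at $\beta$ consists of mean-zero functions $x_v\in L^2(\beta_v)$ and $x_e\in L^2(\beta_e)$ such that, for $v\in e$, the conditional expectation of $x_e$ given $\sigma_v$ under $\beta_e$ is $x_v$. The Hessian of the Bethe free energy in this direction is
\[
\cQ_\beta(x)=\sum_e\|x_e\|^2-\sum_v(d_v-1)\|x_v\|^2,
\]
where the norms are taken with respect to $\beta$. Hyperedges of size one have no net effect on $w_\beta$ or $\cQ_\beta$.

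\begin{definition}\label{def:stable}
A class of models is \emph{stable} if there is $\delta>0$ such that
\[
\cQ_\beta(x)\ge\delta\sum_v\|x_v\|^2
\]
for every linear member of the class, every $\delta$-Bethe point $\beta$ of it, and every direction $x$ at $\beta$.
\end{definition}

\subsection{Stability of hypergraph independent sets}

Give an independent set $I$ the weight $\prod_{v\in I}\lambda_v$, where $\lambda_v\in[1/\Lambda,\Lambda]$.

\begin{theorem}\label{thm:stable}
Let $d\ge2$ and $\lambda_0<\lambda_*$. Each of the following conditions defines a stable class.
\begin{itemize}
\item[\textup{(A)}] Every vertex has $\lambda_v\le\lambda_0$.
\item[\textup{(B)}] Every partition of a hyperedge into parts $e^+,e^-$ satisfies $\big(\sum_{v\in e^+}\lambda_v\big)\big(\sum_{v\in e^-}\lambda_v\big)\le\lambda_0^2$.
\end{itemize}
\end{theorem}

Discard the hyperedges of size one. Pseudo-marginals are determined by the occupation probabilities $p_v>0$, with $q_e=1-\sum_{v\in e}p_v>0$. A direction is determined by the numbers $y_v=p_vx_v(1)$, and
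\[
\|x_v\|^2=\frac{y_v^2}{p_v(1-p_v)},\qquad
\|x_e\|^2=\sum_{v\in e}\frac{y_v^2}{p_v}+\frac1{q_e}\Big(\sum_{v\in e}y_v\Big)^2.
\]
Hence, for any numbers $\theta_{v,e}\in(0,1)$,
\begin{equation}\label{eq:alloc}
\cQ_\beta(x)=\sum_v\Big(1-\sum_{e\ni v}\theta_{v,e}\Big)\|x_v\|^2+\sum_eT_e,
\qquad
T_e=\frac1{q_e}\Big(\sum_{v\in e}y_v\Big)^2+\sum_{v\in e}\frac{\theta_{v,e}-p_v}{p_v(1-p_v)}\,y_v^2.
\end{equation}
We will choose the $\theta_{v,e}$ so that their sum at each vertex is bounded away from $1$ and each $T_e$ is nonnegative. Write $\zeta_{v,e}=1/\theta_{v,e}-1$. The next lemma reduces a hyperedge to an ordinary edge.

\begin{lemma}\label{lem:merge}
Partition $e$ into nonempty parts $e^\pm$, and put $P^\pm=\sum_{v\in e^\pm}p_v$ and $M^\pm=\sum_{v\in e^\pm}p_v/\theta_{v,e}$. Suppose that on each part either $M^\pm<1$ or $y$ does not change sign. Then $T_e\ge0$ provided that
\begin{equation}\label{eq:merge}
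\Big(\sum_{v\in e^+}p_v\zeta_{v,e}\Big)\Big(\sum_{v\in e^-}p_v\zeta_{v,e}\Big)\le(1-P^+)(1-P^-).
\end{equation}
\end{lemma}
\begin{proof}
Put $m_v=p_v/\theta_{v,e}\ge p_v$. We claim that on each part, omitting the superscript,
\begin{equation}\label{eq:part}
\sum_v\frac{1/m_v-1}{1-p_v}\,y_v^2\ \ge\ \frac{1/M-1}{1-P}\Big(\sum_vy_v\Big)^2.
\end{equation}
If $M\ge1$, the coefficient on the right is nonpositive and is at most each coefficient on the left. Also $\sum y_v^2\le(\sum y_v)^2$, since $y$ does not change sign. This gives~\eqref{eq:part}.

If $M<1$, then $M-m_v\ge P-p_v\ge0$ and $m_v\ge p_v$ imply $\frac{1-p_v}{1-m_v}\le\frac{1-P}{1-M}$. Thus $\sum_v\frac{m_v(1-p_v)}{1-m_v}\le\frac{M(1-P)}{1-M}$, and~\eqref{eq:part} follows from Cauchy--Schwarz.

By~\eqref{eq:part}, $q_eT_e$ is at least a quadratic form in the two sums $\sum_{v\in e^\pm}y_v$. Its off-diagonal entry is $1$, and its diagonal entries are $\frac{q_e+M^\pm P^\mp}{M^\pm(1-P^\pm)}>0$. Using $(1-P^+)(1-P^-)=q_e+P^+P^-$, one finds that its determinant is nonnegative exactly when $(M^+-P^+)(M^--P^-)\le(1-P^+)(1-P^-)$. This is~\eqref{eq:merge}.
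\end{proof}

The threshold enters through the function
\[
\nu(\lambda)=\max_{0\le u\le1}\ \frac{\lambda u^d}{1+\lambda u^d}\,d(1-u).
\]

\begin{lemma}\label{lem:nu}
The function $\nu$ is strictly increasing, $\nu(\lambda_*)=1/d$, and $\nu(a)\nu(a')\le\nu(\sqrt{aa'})^2$.
\end{lemma}
\begin{proof}
Monotonicity is clear. The logarithm of the maximized expression is jointly concave in $(\log\lambda,\log u)$, so $\log\nu$ is concave in $\log\lambda$. At $\lambda=\lambda_*$ the point $u=1-1/d$ is stationary, and the value there is $1/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Choose $\eta>0$ with $\mathrm e^{2\eta}\lambda_0<\lambda_*$. Put $\bar\lambda_v=\mathrm e^{2\eta}\lambda_v$ and $\nu_0=\nu(\mathrm e^{2\eta}\lambda_0)<1/d$. Let $\beta$ be an $\eta$-Bethe point, and define
\[
R_{v,e}=\frac{p_v}{q_e},\qquad s_{v,e}=1-\frac{q_e}{1-p_v},\qquad
\tau_{v,e}=d\Big(1-\big(R_{v,e}/\bar\lambda_v\big)^{1/d}\Big).
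\]
Comparing $w_\beta$ and $w$ on the independent sets $\varnothing$ and $\{v\}$ gives
\begin{equation}\label{eq:bp}
R_{v,e}\le\mathrm e^{\eta}\lambda_v\prod_{e'\ni v,\ e'\ne e}(1-s_{v,e'}).
\end{equation}
In particular $1/q_e=1+\sum_{v\in e}R_{v,e}$ is bounded, so every $s_{v,e}$ is bounded away from $1$. Let $\Sigma=\sum_{e'\ni v,\,e'\ne e}s_{v,e'}$, a sum of at most $d$ terms. By~\eqref{eq:bp} and the AM--GM inequality, $\tau_{v,e}\ge d-\mathrm e^{-\eta/d}(d-\Sigma)$. Together with the definition of $\nu$, this gives
\begin{equation}\label{eq:tau}
\tau_{v,e}\ge c+\sum_{e'\ni v,\ e'\ne e}s_{v,e'},\qquad
\frac{R_{v,e}}{1+R_{v,e}}\,\tau_{v,e}\le\nu(\bar\lambda_v),
\end{equation}
where $c>0$ depends only on $d,k,\Lambda$ and $\eta$.

\medskip\noindent\emph{Condition \textup{(A)}.}
Let $\theta_0=\nu_0/(1+\nu_0)<1/(d+1)$. Call $v$ \emph{sparse} if $p_v\le\theta_0$, and \emph{dense} otherwise. Set $\theta_{v,e}=\theta_0$ if $v$ is sparse, and $\theta_{v,e}=s_{v,e}/(s_{v,e}+\tau_{v,e})$ if $v$ is dense. By~\eqref{eq:tau}, the sum at any vertex is at most
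\[
\max\Big\{(d+1)\theta_0,\ \frac{d+1}{d+1+c}\Big\}<1.
\]

Fix $e$. If $\theta_{v,e}\ge p_v$ for all $v\in e$, then $T_e\ge0$. Otherwise some dense $u\in e$ has $\theta_{u,e}<p_u$. Let $P=\sum_{v\in e\setminus\{u\}}p_v$. Then $s_{u,e}=\frac{P}{1-p_u}$ and $\frac{R_{u,e}}{1+R_{u,e}}=\frac{p_u}{1-P}$, so~\eqref{eq:tau} yields
\begin{equation}\label{eq:dense}
\frac{1-p_u}{p_u}<\zeta_{u,e}=\frac{\tau_{u,e}}{s_{u,e}}\le\nu_0\,\frac{(1-p_u)(1-P)}{p_uP}.
\end{equation}
It follows that $P<\theta_0$. Hence all other vertices of $e$ are sparse and have $\zeta_{v,e}=1/\nu_0$. Apply Lemma~\ref{lem:merge} with $e^+=\{u\}$. Here $M^-=P/\theta_0<1$, and~\eqref{eq:merge} is the upper bound in~\eqref{eq:dense}. Thus $T_e\ge0$.

\medskip\noindent\emph{Condition \textup{(B)}.}
Set $\zeta_{v,e}=\sqrt{d\tau_{v,e}/s_{v,e}}$. By~\eqref{eq:tau}, the bound $\tau_{v,e}\le d$ and Cauchy--Schwarz, we have $\sqrt{d\tau_{v,e}}\ge c/2+\sum_{e'\ne e}\sqrt{s_{v,e'}}$. Therefore
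\[
\sum_{e\ni v}\theta_{v,e}=\sum_{e\ni v}\frac{\sqrt{s_{v,e}}}{\sqrt{s_{v,e}}+\sqrt{d\tau_{v,e}}}\le\frac{d+1}{d+1+c/2}<1.
\]

Fix $e$ and partition it by the sign of $y$. If one part is empty, then $T_e\ge0$ because $q_e\le1-p_v$. Otherwise put $R^\pm=\sum_{v\in e^\pm}R_{v,e}$ and $a^\pm=\sum_{v\in e^\pm}\bar\lambda_v$. Convexity of $t\mapsto t^{1+1/d}$ gives
\[
\sum_{v\in e^\pm}R_{v,e}\tau_{v,e}\le R^\pm d\Big(1-(R^\pm/a^\pm)^{1/d}\Big)\le(1+R^\pm)\,\nu(a^\pm).
\]
For $v\in e^\pm$ we have $\frac{s_{v,e}}{1-s_{v,e}}=\sum_{u\in e\setminus\{v\}}R_{u,e}\ge R^\mp$. By Cauchy--Schwarz,
\[
\Big(\sum_{v\in e^\pm}R_{v,e}\zeta_{v,e}\Big)^2\le d\,\frac{1+R^\mp}{R^\mp}\,R^\pm(1+R^\pm)\,\nu(a^\pm).
\]
Multiply these two bounds and use $q_e(1+R^\pm)=1-P^\mp$. The left side of~\eqref{eq:merge} is then at most
\[
d\sqrt{\nu(a^+)\nu(a^-)}\,(1-P^+)(1-P^-).
\]
By Lemma~\ref{lem:nu} and (B), $d\sqrt{\nu(a^+)\nu(a^-)}\le d\nu_0<1$. Hence $T_e\ge0$.

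In both cases stability follows from~\eqref{eq:alloc}.
\end{proof}

\section{The Bethe approximation at large girth}\label{sec:bethe}

The true marginals of $\mu$ are pseudo-marginals. A mean-zero function $F$ defines a direction $x^F$ at them, by $x^F_v=\E_vF$ and $x^F_e=\E_eF$. On a hypertree, $\cQ_\beta(x^F)=\Var F$ for all mean-zero local sums. We show that a gap makes this nearly true at large girth.

\begin{theorem}\label{thm:bethe}
For all $\gamma,\varepsilon>0$ there is $g=g(\gamma,\varepsilon,d,k,|\Omega|,\Lambda)$ such that the true marginals $\beta$ of any model with gap $\gamma$ and girth at least $g$ satisfy:
\begin{itemize}
\item[\textup{(a)}] $\beta$ is an $\varepsilon$-Bethe point;
\item[\textup{(b)}] $|\cQ_\beta(x^F)-\Var F|\le\varepsilon\Var F$ for every mean-zero local sum $F$.
\end{itemize}
\end{theorem}

Part (b) does not follow from local convergence alone, because small errors at distant vertices can add up coherently. The proof shows that these errors are nearly orthogonal. In this section $C,c>0$ denote constants that depend only on $\gamma,d,k,|\Omega|$ and $\Lambda$.

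\begin{lemma}\label{lem:smooth}
Let $X,S\subseteq V$ be disjoint, with $|X|\le1$, and let $\phi$ be a function of $\sigma_{X\cup S}$ with $\E_X\phi=0$. For $\ell\ge1$, let $B$ be the set of vertices within distance $\ell$ of $S$ after $X$ is removed, and put $T=\ell/(12\Delta)$. Then $\Psi=\mathrm e^{-TL_B}\phi$ satisfies
\[
\|\Psi\|+\|L\Psi\|\le C|S|\,\mathrm e^{-c\ell}\|\phi\|_\infty.
\]
\end{lemma}
\begin{proof}
If $u$ and $z$ are not adjacent, then $\osc_u((I-D_z)F)\le\osc_uF$. If they are adjacent, comparing through configurations with $\sigma_z=0$ gives $\osc_u((I-D_z)F)\le\osc_uF+2\osc_zF$. So for small $h$, applying $I-hL_B$ multiplies
\[
\sum_{u\notin X}\mathrm e^{\dist(u,S)}\osc_uF
\]
by at most $1+6\Delta h$, where distances are measured after removing $X$. Writing $\phi_t=\mathrm e^{-tL_B}\phi$, we obtain for $t\le T$
\begin{equation}\label{eq:speed}
\sum_{u\notin B\cup X}\|D_u\phi_t\|\le\sum_{u\notin B\cup X}\osc_u\phi_t\le2|S|\,\mathrm e^{-\ell/2}\|\phi\|_\infty.
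\end{equation}
By~\eqref{eq:gap}, $\|\mathrm e^{-tL_{V\setminus X}}\phi\|\le\mathrm e^{-\gamma t}\|\phi\|$. Duhamel's formula and~\eqref{eq:speed} then give
\[
\|\phi_t\|\le\big(\mathrm e^{-\gamma t}+2t|S|\,\mathrm e^{-\ell/2}\big)\|\phi\|_\infty.
\]
Finally, $\|L_B\Psi\|\le T^{-1}\|\phi_{T/2}\|$ by the spectral theorem, $\|L_X\Psi\|\le\|\Psi\|$, and the rest of $L\Psi$ is bounded by~\eqref{eq:speed}.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $|X|\le1$. Consider sets of bounded total size that are at pairwise distance more than $\ell$ after $X$ is removed. Given $\sigma_X$, their configurations are independent up to an error $O(\mathrm e^{-c\ell})$ in total variation.
\end{lemma}
\begin{proof}
Let $f$ be the indicator of a configuration on one of the sets, and apply Lemma~\ref{lem:smooth} to $\phi=f-\E_Xf$. If $f'$ is the indicator of a configuration on $X$ and the other sets, then $L_Bf'=0$. Hence $\ip{\phi}{f'}=\ip{\Psi}{f'}=O(\mathrm e^{-c\ell})$. Separate the sets one at a time.
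\end{proof}

\paragraph*{Passing to the limit.}
We write $o(1)$ for a quantity that tends to zero as the girth tends to infinity, uniformly over models with gap $\gamma$, while all radii stay fixed.

Let $U$ be a ball of radius $r$. At large girth $g$ it carries a hypertree. For $v\in U$, the set $U\setminus\{v\}$ splits into \emph{branches}, according to the first hyperedge on the path from $v$. After $v$ is removed, different branches are at distance at least $g-4r$. By Lemma~\ref{lem:indep}, they are independent given $\sigma_v$, up to $o(1)$.

There are finitely many possibilities for the shape of $U$ and its set of feasible configurations, and feasible configurations have probability at least $b^{|U|}$. So along any sequence with $g\to\infty$, the law of $\sigma_U$ has a subsequential limit with the same support. Under such a \emph{limit law}, the branches at each vertex are exactly independent given its spin.

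On functions of $\sigma_U$, the operators $\E_S$ with $S\subseteq U$ and $D_u$ with $N[u]\subseteq U$ depend continuously on the law of $\sigma_U$. Therefore an identity or inequality between bilinear forms built from them, if valid for all limit laws, holds for $\mu$ up to $o(1)$ times the product of the norms of the arguments.

\medskip
The error of the Bethe approximation at $v$ is measured by the self-adjoint operator
\[
J_v=\E_{N[v]}-\sum_{e\ni v}\E_e+(d_v-1)\E_v.
\]

\begin{lemma}\label{lem:J}
Every local sum $F$ satisfies $\sum_v\|J_vF\|^2\le o(1)\Var F$.
\end{lemma}
\begin{proof}
Assume that $F$ has mean zero. Put $f_v=J_vF$ and $Y^2=\sum_v\|f_v\|^2$. The function $\phi_v=J_vf_v$ depends only on $\sigma_{N[v]}$. It satisfies $\E_v\phi_v=0$ and $\|\phi_v\|_\infty\le C\|f_v\|$. Fix $\ell$ and apply Lemma~\ref{lem:smooth} with $X=\{v\}$ and $S=N[v]\setminus\{v\}$. We obtain a set $B_v\not\ni v$ and a function $\Psi_v=\mathrm e^{-TL_{B_v}}\phi_v$ of the spins within distance $\ell+2$ of $v$, with
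\begin{equation}\label{eq:small}
\|\Psi_v\|+\|L\Psi_v\|\le C\mathrm e^{-c\ell}\|f_v\|.
\end{equation}
We bound the two terms in
\begin{equation}\label{eq:split}
Y^2=\sum_v\ip F{\phi_v}=\sum_v\ip F{\phi_v-\Psi_v}+\Big\langle F,\sum_v\Psi_v\Big\rangle.
\end{equation}

Consider a limit law on a ball that contains all vertices within distance $\ell+4$ of $v$. Call $G$ a \emph{one-branch function} if it depends only on $\sigma_v$ and one branch at $v$. Let $\cN_v$ be the orthogonal complement of all one-branch functions. If $G$ belongs to the branch through $e$, then $\E_{N[v]}G=\E_eG$, and $\E_{e'}G=\E_vG$ for the other hyperedges $e'\ni v$. Thus $J_vG=0$, and the range of $J_v$ lies in $\cN_v$. For $u\ne v$, the projection $D_u$ preserves one-branch functions, so it also preserves $\cN_v$.

\medskip\noindent\emph{The first term.}
We have
\[
\ip F{\phi_v-\Psi_v}=\sum_{u\in B_v}\int_0^T\big\langle D_uF,\ \mathrm e^{-tL_{B_v}}J_vf_v\big\rangle\,dt.
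\]
Here $D_uF$ is a one-branch function, so each integral vanishes under a limit law. Under $\mu$ it is therefore $o(1)\|D_uF\|\|f_v\|$. The sets $B_v$ have bounded size and bounded overlap. By Cauchy--Schwarz and Lemma~\ref{lem:basic}(a), the first term of~\eqref{eq:split} is $o(1)\|F\|Y$.

\medskip\noindent\emph{The second term.}
Fix a vertex $z$ and let $U$ be the ball of radius $2\ell+6$ around it. For $1\le j\le\ell+2$, let $V_j$ be the set of vertices at distance $j$ from $z$. For $v\in V_j$, let $A_v$ be the union of the branches at $v$ that do not contain $z$. These sets are disjoint. Put
\[
\Pi_v=I-\E_{U\setminus A_v},\qquad G_v=D_z\Psi_v.
\]
Under a limit law, $\E_{U\setminus A_v}$ resamples $A_v$ from a distribution that depends only on $\sigma_v$. Hence the projections $\Pi_v$, $v\in V_j$, commute. Also $G_v\in\cN_v$, so $\Pi_vG_v=G_v$.

Consider the joint eigenspace on which $\Pi_v=I$ exactly for $v$ in a set $W$. Only the functions $G_v$ with $v\in W$ have a nonzero component there. Applying Cauchy--Schwarz to these $|W|$ components and summing over $W$, we get
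\[
\Big\|\sum_{v\in V_j}G_v\Big\|^2\le\sum_{v\in V_j}\ \sum_{v'\in V_j}\|\Pi_{v'}G_v\|^2.
\]
Under $\mu$ this holds up to $o(1)\sum_{v\in V_j}\|f_v\|^2$. Since $G_v$ depends only on $\sigma_U$, the gap~\eqref{eq:gap} gives
\[
\sum_{v'\in V_j}\|\Pi_{v'}G_v\|^2\le\frac1\gamma\sum_{v'\in V_j}\sum_{u\in A_{v'}}\|D_uG_v\|^2\le\frac1\gamma\,\cE(D_z\Psi_v).
\]
Now $D_z\Psi_v=0$ unless $\dist(v,z)\le\ell+2$. Apply Cauchy--Schwarz over the $\ell+3$ possible distances, and sum over $z$. With Lemma~\ref{lem:basic}(b) and~\eqref{eq:small}, this yields
\[
\cE\Big(\sum_v\Psi_v\Big)\le(\ell+3)\sum_v\Big(\|\Psi_v\|^2+\frac1\gamma\sum_z\cE(D_z\Psi_v)\Big)+o(1)Y^2\le\big(C\ell\,\mathrm e^{-2c\ell}+o(1)\big)Y^2.
\]
By~\eqref{eq:gap}, the variance of $\sum_v\Psi_v$ obeys the same bound with a larger $C$.

Substituting both estimates into~\eqref{eq:split} gives $Y\le(C\sqrt\ell\,\mathrm e^{-c\ell}+o(1))\|F\|$. Take $\ell$ large, and then the girth large.
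\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bethe}]
By Lemma~\ref{lem:indep}, each feasible configuration on $N[v]$ has probability $(1+o(1))\beta_v^{1-d_v}\prod_{e\ni v}\beta_e$. When $\sigma_v$ is changed, this probability changes by the same factor as $w$. This proves (a).

For (b), put
\[
\widehat F=\sum_e\E_eF-\sum_v(d_v-1)\E_vF,
\]
so that $\ip F{\widehat F}=\cQ_\beta(x^F)$. The operator $D_v$ is self-adjoint and preserves functions of $\sigma_{N[v]}$, so it commutes with $\E_{N[v]}$. Hence $D_vF=\E_{N[v]}D_vF=D_v\E_{N[v]}F$. Also, $D_v$ annihilates the terms of $\widehat F$ that do not involve $v$. Therefore
\[
D_v(F-\widehat F)=D_vJ_vF.
\]
Since $F-\widehat F$ has mean zero, \eqref{eq:gap} and Lemma~\ref{lem:J} give $\|F-\widehat F\|^2\le\gamma^{-1}\sum_v\|J_vF\|^2\le o(1)\|F\|^2$. Taking the inner product with $F$ proves (b).
\end{proof}

\section{Spectral independence}\label{sec:SI}

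\begin{theorem}\label{thm:sufficient}
Let a class of models be closed under pinning and stable with constant $\delta$. There is $g$ such that every member of girth at least $g$ is $(2/\delta)$-spectrally independent. In particular, the Glauber dynamics mixes optimally on these members.
\end{theorem}

\begin{proof}
Put $K_0=2/\delta$ and $K_1=2+4\Lambda K_0/b^2$. Let $\gamma$ be the gap that Theorem~\ref{thm:clv} gives for $K_1$. Let $g\ge3$ be given by Theorem~\ref{thm:bethe} for this $\gamma$ and $\varepsilon=\min\{\delta,1\}$.

We use induction on the number of vertices, the empty model being trivial. Pinning does not decrease the girth, so we may assume that all proper pinnings are $K_0$-spectrally independent. Let $F=\sum_uf_u(\sigma_u)$, where the $f_u$ have mean zero and $\sum_u\|f_u\|^2=1$.

We first prove a crude bound. Fix a vertex $v$, put $F'=F-f_v$, and let $\mu^s$ be the law of the other spins given $\sigma_v=s$. Since $\Var_{\mu^s}f_u\le\|f_u\|^2/b$, the induction hypothesis gives $\Var_{\mu^s}F'\le K_0/b$. By the standing assumptions, $\mu^s$ has density at most $\Lambda/b$ with respect to $\mu^0$. Hence
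\[
|\mu^s(F')-\mu^0(F')|^2\le\frac\Lambda b\Var_{\mu^0}F'\le\frac{\Lambda K_0}{b^2}.
\]
By the law of total variance, $\Var F\le2+2\Var F'\le K_1$.

So the model and all its pinnings are $K_1$-spectrally independent, and the model has gap $\gamma$. By Theorem~\ref{thm:bethe}, its true marginals $\beta$ form a $\delta$-Bethe point, and stability gives
\[
\delta\sum_u\|\E_uF\|^2\le\cQ_\beta(x^F)\le2\Var F.
\]
Consequently,
\[
\Var F=\sum_u\ip{f_u}{\E_uF}\le\Big(\sum_u\|\E_uF\|^2\Big)^{1/2}\le\big(K_0\Var F\big)^{1/2}.
\]
Thus $\Var F\le K_0$, which completes the induction. Optimal mixing follows from Theorem~\ref{thm:clv}.
\end{proof}

\section{Approximation algorithms and inapproximability}\label{sec:algorithms}

Pinning a model of independent sets deletes some vertices and forces some others to be unoccupied. The forced vertices can be deleted too, with no effect on Bethe points or on $\cQ_\beta$. Conditions (A) and (B) are preserved by deleting vertices. So under either condition, Theorems~\ref{thm:stable} and~\ref{thm:sufficient} give optimal mixing at large girth. The reduction from counting to sampling~\cite{JVV}, which deletes one vertex at a time, then gives an FPRAS.

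Condition (A) with $\lambda_0=\lambda$ proves the first part of Theorem~\ref{thm:simple}.

For Theorem~\ref{thm:multi}, a matching uses at most one of $t$ identical hyperedges, so we may merge them into a single hyperedge of activity $t\lambda$. In the dual, the multiplicities in any hyperedge sum to at most $k+1$. Hence (B) holds with $\lambda_0=\lambda\sqrt{t_-t_+}$. This proves the first part of Theorem~\ref{thm:multi}.

\paragraph*{Inapproximability.}
We need the known hardness of the hardcore model to persist at large girth.

\begin{proposition}\label{prop:hard}
Let $d\ge2$, $\lambda>\lambda_*$ and $g\ge3$. Unless NP$=$RP, the hardcore partition function with activity $\lambda$ has no FPRAS on graphs of maximum degree at most $d+1$ and girth at least $g$.
\end{proposition}
\begin{proof}
Recall Sly's gadget~\cite[Section~2]{Sly}. Its core is a bipartite multigraph with sides $W^\pm\cup U^\pm$, where $|W^\pm|=n$ and $|U^\pm|=O(n^{1/4})$. The core is the union of $d$ random perfect matchings between the two sides and one between $W^+$ and $W^-$. The vertices of $U^\pm$ are the leaves of disjoint $d$-ary trees of depth $\Theta(\log n)$, whose roots are the terminals.

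For $\lambda>\lambda_*$ and suitable parameters, the gadget has two properties with probability $1-o(1)$. Each of its two phases has probability at least $1/n$, and given the phase, the law of the terminals is within a factor $1\pm n^{-\Omega(1)}$ of the product measure associated with that phase. This is~\cite[Theorem~2.1]{Sly}, extended to all $\lambda>\lambda_*$ in~\cite{GGSVY,GSV}. Given any gadget with these properties, Sly reduces MAX-CUT to approximating the partition function. The reduction takes copies of the gadget and adds a matching between terminals of different copies.

The numbers of short cycles in the core are asymptotically independent Poisson variables with bounded means (see~\cite[Chapter~9]{JLR}). So the core has girth at least $g$ with probability bounded away from zero. The expected number of pairs in $U^+\cup U^-$ within distance $g$ in the core is $O(n^{-1/2})$. Resample until the core has girth at least $g$ and contains no such pair. This takes expected polynomial time, and the two properties still hold with probability $1-o(1)$.

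A cycle in the output of the reduction either lies in one core, or contains a path in a core between two vertices of $U^+\cup U^-$, or crosses the full depth of a tree. For large $n$, it has length at least $g$ in each case.
\end{proof}

The dual of such a graph is a $(d,1)$-hypergraph of the same girth, which proves the second part of Theorem~\ref{thm:simple}. As in~\cite{SYZ}, repeating each of its hyperedges $t_-$ times gives degrees at most $2t_-\le k+1$ and multiplies the activity by $t_-$. This proves the second part of Theorem~\ref{thm:multi}.

\section{Realizing Bethe points on finite hypergraphs}\label{sec:converse}

A \emph{soft family} $\cF$ is a set of vertex weights and hyperedge weights with values in a fixed interval $[1/\Lambda_0,\Lambda_0]$. We close the hyperedge weights under \emph{averaging}, that is, taking the expectation over one argument with respect to an arbitrary distribution on $\Omega$. Pinning is the special case of a point mass. The class $\cM(\cF)$ \emph{generated by} $\cF$ consists of all models with these weights and degrees at most $d+1$.

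A model is \emph{$\eta$-close} to a model with weight $w$ if it has the same hypergraph and has weight $w\mathrm e^F$, where $F$ is a local sum with $\osc_vF\le\eta$ for all $v$.

\begin{theorem}\label{thm:iff}
For a soft family $\cF$, the following are equivalent.
\begin{itemize}
\item[\textup{(a)}] The class $\cM(\cF)$ is stable.
\item[\textup{(b)}] There are $\eta>0$ and $g$ such that the Glauber dynamics mixes optimally on the models of girth at least $g$ that are $\eta$-close to a member of $\cM(\cF)$.
\end{itemize}
\end{theorem}

To derive (a) from (b), we show that every Bethe point is the family of true marginals of a nearby model on a finite cover. We begin with two observations about soft linear models.

First, every local sum has a unique expansion in the indicators $\mathbf 1[\sigma_S=s]$, where $s$ has no zero spin and $S$ is empty, a single vertex or a subset of a hyperedge. A set with $|S|\ge2$ lies in only one hyperedge. Hence pseudo-marginals define a linear functional $\beta(G)$ on local sums, by termwise expectation. Likewise a direction $x$ defines a linear functional, by termwise inner product. On local sums modulo constants we use the norm $|G|=(\sum_v(\osc_vG)^2)^{1/2}$. By Lemma~\ref{lem:basic}(a) and the lower bound on local probabilities,
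\begin{equation}\label{eq:lower}
\Var G\ge c\,|G|^2.
\end{equation}

Second, for every $\delta$-Bethe point there are positive functions $m_{v,e}$ on $\Omega$ such that
\begin{equation}\label{eq:product}
\beta_e=\mathrm e^{\pm(k+1)\delta}\,\psi_e\prod_{v\in e}m_{v,e}.
\end{equation}
Indeed, on configurations that vanish outside $e$, the function $\log(w_\beta/w)$ varies by at most $(k+1)\delta$. By linearity of $\cH$, it equals $\log(\beta_e/\psi_e)$ there, up to functions of single spins.

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Suppose (a) holds with constant $\delta$. The models that are $(\delta/2)$-close to members of $\cM(\cF)$ form a class that is closed under pinning and stable with constant $\delta/2$. So (b) follows from Theorem~\ref{thm:sufficient}.

Now suppose (b) holds. Letting $\varepsilon\to0$ in the mixing bound shows that the relaxation time is $O(n)$. The class in (b) is closed under pinning, so its members have a common gap $\gamma$.

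Let $\delta$ be a sufficiently small multiple of $\eta$, and let $\beta$ be a $\delta$-Bethe point of a linear member of $\cM(\cF)$. Every finite graph has finite covers of arbitrarily large girth. Passing to a cover of the incidence graph preserves $\delta$-Bethe points, and multiplies both $\cQ_\beta(x)$ and $\sum_v\|x_v\|^2$ by the degree of the cover. We may therefore assume that the girth is as large as we wish.

\medskip\noindent\emph{Cutting hyperedges.}
Put $\Phi_e=\beta_e/\prod_{v\in e}\beta_v$. For $A\subseteq E$, let $\cH_A$ be obtained by replacing each hyperedge outside $A$ with its singletons, and give it the weight
\[
w_A=\prod_v\beta_v\prod_{e\in A}\Phi_e.
\]
Thus $w_E=w_\beta$. Let $\psi_{e,v}$ be the average of $\psi_e$ over all arguments $u\ne v$, with respect to the distributions proportional to $m_{u,e}$. Summing~\eqref{eq:product} over these arguments shows that $\Phi_e$ is proportional to $\psi_e/\prod_{v\in e}\psi_{e,v}$, up to a factor $\mathrm e^{O(\delta)}$. So $w_A$ is $O(\delta)$-close to the member of $\cM(\cF)$ in which each $\psi_e$ with $e\notin A$ is replaced by the functions $\psi_{e,v}$. By the choice of $\delta$, every model $w_A\mathrm e^F$ on $\cH_A$ with $\max_v\osc_vF\le2\delta$ has gap $\gamma$.

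\medskip\noindent\emph{Restoring hyperedges.}
We claim that for every $A$ there is a local sum $F_A$ on $\cH_A$, with $\max_v\osc_vF_A\le\delta$, such that the Gibbs measure of $w_A\mathrm e^{F_A}$ has marginals $\beta$ on all vertices and on all hyperedges in $A$.

Take $F_\varnothing=0$. Assume the claim for $A$, let $\mu$ be the corresponding measure, and let $e\notin A$. Let $\mu'$ be proportional to $\Phi_e\mu$. We first show that
\begin{equation}\label{eq:gradient}
|\mu'(G)-\beta(G)|\le o(1)\,|G|\qquad\text{for all local sums $G$ on }\cH_{A\cup\{e\}},
\end{equation}
uniformly in $A$ and $e$. Write $G=G_0+G_1$, where $G_1$ collects the indicators that involve at least two vertices of $e$. Its coefficients are alternating sums of values of $G$, so $\|G_1\|_\infty+|G_0|\le C|G|$.

The vertices of $e$ are far apart in $\cH_A$. By Lemma~\ref{lem:indep}, balls of fixed radius around them are independent under $\mu$, up to $o(1)$. Hence $\mu(\Phi_e)=1+o(1)$, and the marginal of $\mu'$ on $e$ is $\beta_e+o(1)$. This deals with $G_1$.

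For $G_0$ we have $\mu(G_0)=\beta(G_0)$, so it suffices to bound $\Cov_\mu(G_0,\Phi_e)$. Apply Lemma~\ref{lem:smooth} with $X=\varnothing$, $S=e$ and $\phi=\Phi_e-\mu(\Phi_e)$. Then
\[
\Cov_\mu(G_0,\Phi_e)=\Cov_\mu(G_0,\Psi)+\sum_{u\in B}\int_0^T\big\langle\mathrm e^{-tL_B}D_uG_0,\ \Phi_e\big\rangle\,dt.
\]
By the gap, the first term is at most $C\mathrm e^{-c\ell}|G_0|$ in absolute value. Each function $\mathrm e^{-tL_B}D_uG_0$ has mean zero, is bounded by $|G_0|$, and depends only on the ball of radius $\ell+1$ around one vertex of $e$. Given that ball, $\Phi_e$ has conditional expectation $1+o(1)$. So the sum is $o(1)|G_0|$ for fixed $\ell$. Taking $\ell$ large proves~\eqref{eq:gradient}.

Now consider the convex function $\Theta(G)=\log\mu'(\mathrm e^G)-\beta(G)$. By~\eqref{eq:gradient}, and by~\eqref{eq:lower} applied to the tilted measures,
\[
\Theta(G)\ge-o(1)|G|+\tfrac c2|G|^2\qquad\text{for }|G|\le\delta.
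\]
At large girth the right side is positive when $|G|=\delta$. So $\Theta$ has a critical point $G$ with $|G|<\delta$. Put $F_{A\cup\{e\}}=F_A+G$. The resulting measure has exactly the required marginals, and the oscillations of $F_{A\cup\{e\}}$ are at most $2\delta$.

The new model therefore has gap $\gamma$, and Theorem~\ref{thm:bethe}(a) says that its marginals form a $\delta$-Bethe point of it. By definition, this means that the oscillations of $F_{A\cup\{e\}}$ are in fact at most $\delta$. The errors do not accumulate, and the claim follows.

\medskip\noindent\emph{Conclusion.}
For $A=E$ we obtain a model with gap $\gamma$ whose true marginals are $\beta$. Let $x$ be a direction. Its functional on local sums vanishes on constants, so it equals $\Cov(F,\cdot)$ for some mean-zero local sum $F$. In other words, $x=x^F$. By Theorem~\ref{thm:bethe}(b), $\cQ_\beta(x)\ge\frac12\Var F$. On the other hand, the gap gives
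\[
\sum_v\|x_v\|^2=\Cov\Big(F,\sum_vx_v\Big)\le(\Var F)^{1/2}\Big(\frac1\gamma\sum_v\|x_v\|^2\Big)^{1/2}.
\]
Hence $\cQ_\beta(x)\ge\frac\gamma2\sum_v\|x_v\|^2$, and $\cM(\cF)$ is stable with constant $\min\{\delta,\gamma/2\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fields}]
A distribution obtained from an average of $\psi$ by applying fields is a marginal of a distribution obtained from $\psi$ by applying fields, or a limit of such marginals. So it is $\kappa(\psi)$-spectrally independent. By~\eqref{eq:product}, each $\beta_e$ of a $\delta$-Bethe point is then $\kappa'$-spectrally independent, where $\kappa'=\mathrm e^{O(\delta)}\kappa(\psi)$. Since $\sum_{v\in e}\|x_v\|^2=\ip{x_e}{\sum_{v\in e}x_v}$, Cauchy--Schwarz gives $\sum_{v\in e}\|x_v\|^2\le\kappa'\|x_e\|^2$. Therefore
\[
\cQ_\beta(x)\ge\Big(1-(d+1)\big(1-1/\kappa'\big)\Big)\sum_v\|x_v\|^2.
\]
If $\kappa(\psi)<1+1/d$, the coefficient is positive for small $\delta$.

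If $\kappa(\psi)>1+1/d$, choose $\pi\propto\psi\prod_im_i$ and mean-zero functions $f_i$ such that $f=\sum_if_i$ satisfies $\|f\|^2>(1+1/d)\sum_i\|f_i\|^2$ under $\pi$. Let $\pi_i$ be the marginals of $\pi$, and let $x_i$ be the conditional expectation of $f$ given $\sigma_i$. Since $\|f\|^2=\sum_i\ip{f_i}{x_i}$, Cauchy--Schwarz gives $\sum_i\|x_i\|^2>(1+1/d)\|f\|^2$.

Take a linear, $(d+1)$-regular, $(k+1)$-uniform and $(k+1)$-partite hypergraph. Put $\psi$ on every hyperedge and the weight $\pi_i^{-d}m_i^{d+1}$ on every vertex of part $i$. Then $\beta_e=\pi$ is an exact Bethe point, and the direction with $x_e=f$ has
\[
\cQ_\beta(x)=|E|\Big(\|f\|^2-\frac d{d+1}\sum_i\|x_i\|^2\Big)<0.\qedhere
\]
\end{proof}

\end{document}
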